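\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[No integral Belov-Kanel--Kontsevich correspondence]
{Non-existence of an integral Belov-Kanel--Kontsevich correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exact polynomial symplectomorphisms give Morita autoequivalences of the Weyl
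algebra in characteristic $p$, and are expected to do so in characteristic
zero. We prove that no such action is defined over $\Z[1/N]$, whatever the
integer $N$ and the number of variables. We also construct, for each prime $p$,
an exact symplectomorphism of affine four-space over $\Z$ whose quantization
has $p$ in its denominator.

\medskip
\noindent
{\bf Mathematics Subject Classification}: 16S32, 14R10, 53D55, 16D90
\end{abstract}

\maketitle

\section*{Introduction}
Let $R$ be a commutative ring, $A_n(R)$ the $n$-th Weyl algebra over $R$, and
$P_n(R)$ the Poisson algebra of polynomials in $2n$ variables. Belov-Kanel and
Kontsevich \cite{BKK} conjectured that $A_n(\C)$ and $P_n(\C)$ have canonically
isomorphic automorphism groups. In a weaker form, polynomial symplectomorphisms
should act on the category of $A_n(\C)$-modules, that is, they should map to the
Picard group of $A_n(\C)$. The conjecture is known for $n=1$ (see
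\cite{Dixmier,MakarLimanov}, and \cite{Stafford} for the Picard group) and for
the tame subgroups \cite{BKK}. The general case is addressed in
\cite{Dodd,KEY}, and counterexamples to related lifting statements for
endomorphisms and Lagrangian subvarieties are given in \cite{KF}.

The evidence for the conjecture comes from characteristic $p$. There the Weyl
algebra is an Azumaya algebra, and a symplectomorphism defines an invertible
bimodule as soon as it is \emph{exact}, that is, it preserves the Liouville form
up to a differential. The class of this form modulo differentials is a
restricted structure in the sense of Bezrukavnikov--Kaledin \cite{BK}.
Bogdanova, Kubrak, Travkin and Vologodsky \cite{BKTV} attach to every restricted
symplectic variety in characteristic $p>2$ a functorial sheaf of categories.
This is an analogue of the stacks of Kashiwara and Polesello--Schapira
\cite{Kashiwara,PS}, but it is defined for all values of the Planck constant,
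in particular for $\hbar=1$.

The exact symplectomorphisms form a group $G_n(R)$ for every ring $R$, and so
these results lead to an integral form of the problem. \emph{Are there
homomorphisms
$$
G_n(R)\longrightarrow \Pic(A_n(R)),
$$
natural in the $\Z[1/2]$-algebra $R$, under which translations act as
translations? Do they exist at least after inverting finitely many primes?}
A positive answer is necessary for a functorial quantization at $\hbar=1$ to
exist over such a base. The conjectures of \cite{BKK} leave the question aside,
since they allow one to invert an integer which depends on the
symplectomorphism (see \cite[Conjecture~7]{BKK}).

Our aim is to prove that the answer is negative for every $n\geq1$, over
$\Z[1/N]$ for every $N$, and over $\Z_p$ for every odd prime $p$
(Theorem~\ref{th:main}). For $n\geq2$ the obstruction is visible on a single
element: for each prime $p$ there is a tame $\varphi\in G_2(\Z)$ whose
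Belov-Kanel--Kontsevich lift to $A_2(\Q)$ is not $p$-integral
(Theorem~\ref{th:denominator}). Thus the integer to be inverted does depend on
the symplectomorphism. The denominators are unbounded even on every congruence
subgroup of $G_2(\Z)$. The proofs do not assume the conjecture in characteristic
zero, and the results do not contradict it.

We proceed in the following order. We first review exact symplectomorphisms and
their lifts, and prove two lemmas on invertible bimodules. From these we deduce
that, up to conjugation, an action has only one possible value on a tame element
in characteristic zero. We then exhibit tame elements for which this value is
incompatible with the integral structure.

\section{Exact symplectomorphisms}

This section fixes the notation. The passage between the Weyl algebra and the
Poisson algebra by reduction modulo large primes is taken from
\cite{BKK,Tsuchimoto}.

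\medskip

Both $P_n(R)$ and $A_n(R)$ are generated by $x_1,\dots,x_n,y_1,\dots,y_n$, with
$$
\{y_i,x_j\}=\delta_{ij}\quad\text{in }P_n(R),\qquad
[y_i,x_j]=\delta_{ij}\quad\text{in }A_n(R),
$$
and with zero brackets among the $x_i$ and among the $y_i$. Both are free
$R$-modules on the monomials $x^ay^b$, and coefficients always refer to this
basis. Automorphisms are $R$-linear and are composed as maps of algebras. The
graded ring of $A_n(R)$ for the filtration by total degree is a polynomial ring.
Hence, if $R$ is a domain, $A_n(R)$ is a domain whose units are those of $R$.
If $R$ is a $\Q$-algebra, the center of $A_n(R)$ is $R$. If $R$ is a field of
characteristic zero, $A_n(R)$ is simple.

If $R$ is an $\F_p$-algebra, the center of $A_n(R)$ is the polynomial ring on
the $x_i^p$ and $y_i^p$, and Jacobson's formula \cite{Jacobson} reads
\begin{equation}\label{eq:jacobson}
(y_i+f)^p=y_i^p+f^p+\partial_{x_i}^{\,p-1}f
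\qquad\text{for } f\in R[x_1,\dots,x_n].
\end{equation}

\begin{definition}
Set $\eta=\sum_i y_i\,dx_i$. An automorphism $g$ of the algebra $P_n(R)$ is an
\emph{exact symplectomorphism} if $g\eta-\eta=dS$ for some $S\in P_n(R)$. We
denote by $G_n(R)$ the group of these automorphisms.
\end{definition}

This group is functorial in $R$ and contains the translations
$x\mapsto x+u$, $y\mapsto y+v$, where $u,v\in R^n$. Extending by the identity
embeds $G_n$ in $G_{n+1}$.

Let $K$ be a field of characteristic zero. By the Poincar\'e lemma, $G_n(K)$ is
the group of all Poisson automorphisms of $P_n(K)$. For $g\in G_n(K)$, write
$g\eta-\eta=dS_g$. The polynomial $S_g$ is defined up to a constant, and up to
constants one has
\begin{equation}\label{eq:cocycle}
S_{gh}=S_g+g(S_h),\qquad
S_{ghg^{-1}}=g(S_h)+S_g-ghg^{-1}(S_g).
\end{equation}

\begin{example}\label{ex:shear}
(i) A translation, or an element of $\Sp_{2n}(K)$, acts on $P_n(K)$ and on
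$A_n(K)$ by the same formulas. We use one letter for both automorphisms.

(ii) Let $H$ be a polynomial in pairwise commuting linear forms. It may be
regarded as an element of either algebra. The \emph{shears} $e_H\in G_n(K)$ and
$\hat e_H\in\Aut(A_n(K))$ are defined on linear forms $w$ by
$$
e_H(w)=w+\{w,H\},\qquad \hat e_H(w)=w+[w,H].
$$
For $g$ as in (i) one has $ge_Hg^{-1}=e_{g(H)}$ and
$g\hat e_Hg^{-1}=\hat e_{g(H)}$. In particular, any shear is conjugate under
$\Sp_{2n}(K)$ to one with $H=F\in K[x_1,\dots,x_n]$. The latter fixes the $x_i$,
sends $y_i$ to $y_i+\partial_{x_i}F$, and depends additively on $F$.

(iii) Suppose that $H$ involves at most one of $x_i,y_i$ for each $i$, and is
homogeneous of degree $m$ in $y$. Then
$e_H\eta-\eta=dH-d\bigl(\sum_iy_i\partial_{y_i}H\bigr)$, so that
\begin{equation}\label{eq:action}
S_{e_H}=(1-m)H.
\end{equation}
\end{example}

Products of the maps in (i) and (ii) are called \emph{tame}.

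For a prime $\ell$, identify $P_n(\F_\ell)$ with the center of $A_n(\F_\ell)$
by $x_i\mapsto x_i^\ell$ and $y_i\mapsto y_i^\ell$. Over $\Q$, the correspondence
of Belov-Kanel and Kontsevich takes the following form.

\begin{definition}\label{def:lift}
An automorphism $\hat g$ of $A_n(\Q)$ is a \emph{lift} of $g\in G_n(\Q)$ if, for
all but finitely many primes $\ell$, the reduction of $\hat g$ acts on the center
of $A_n(\F_\ell)$ as the reduction of $g$.
\end{definition}

\begin{lemma}[cf.\ \cite{BKK}]\label{lemma:lift}
A lift is unique when it exists, and lifts are compatible with products and
inverses. The lift of $e_H$ is $\hat e_H$, and a map as in
Example~\ref{ex:shear}(i) is its own lift.
\end{lemma}

\begin{proof}
Compatibility with products and inverses is clear. Elements of degree at most
one have central commutators, so the $\ell$-th power map of $A_n(\F_\ell)$ is
additive on them when $\ell$ is odd. This settles the affine maps. For $e_F$,
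apply \eqref{eq:jacobson} to $f=\partial_{x_i}F$, and note that
$\partial_{x_i}^{\,\ell}F=0$ for large $\ell$.

For uniqueness, let $\theta$ be a lift of the identity and let $w$ be one of the
generators. For large $\ell$ one has $\theta(w)^\ell=w^\ell$ in $A_n(\F_\ell)$.
So the reduction of $\theta(w)$ has degree one, and $(\theta(w)-w)^\ell=0$. Thus
$\theta(w)\equiv w$ modulo almost every prime, and $\theta=\id$.
\end{proof}

\section{Invertible bimodules}

To study actions on categories of modules, we need criteria for an invertible
bimodule to come from an automorphism. The facts from Morita theory that we use
can be found in \cite[Chapter~II]{Bass}.

\medskip

Let $A=A_n(R)$. We denote by $\Pic(A)$ the group of isomorphism classes of
invertible $A$-bimodules on which the two actions of $R$ agree. It is the group
of $R$-linear autoequivalences of the category of $A$-modules, up to isomorphism,
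and it is functorial in $R$. An invertible bimodule $M$ is finitely generated and
projective as a left module, and each of its left linear endomorphisms is the
right action of an element of $A$. Its bimodule endomorphisms are given by the
center of $A$, and its sub-bimodules correspond to the two-sided ideals of $A$.

For $\theta\in\Aut(A)$, let $A_\theta$ be $A$ with the bimodule structure
$b\cdot m\cdot b'=bm\theta(b')$, and let $[\theta]$ be its class. The map
$\theta\mapsto[\theta]$ is a homomorphism whose kernel consists of the inner
automorphisms. It is therefore injective when $R$ is a domain.

\begin{lemma}\label{lemma:lattice}
Let $R$ be a factorial domain with fraction field $K$. Let $M$ be an invertible
$A_n(R)$-bimodule whose class in $\Pic(A_n(K))$ is $[\theta]$, for some
$\theta\in\Aut(A_n(K))$. Then $\theta$ restricts to an automorphism of $A_n(R)$,
and the class of $M$ is $[\theta]$. In particular,
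$\Pic(A_n(R))\to\Pic(A_n(K))$ is injective.
\end{lemma}

\begin{proof}
Set $A=A_n(R)$. Being torsion free over $R$, the bimodule $M$ embeds in
$A_n(K)_\theta$, and it spans it over $K$. Rescale the embedding so that the
coefficients of a finite set of generators of the left module $M$ lie in $R$ and
have no common prime factor. Then $M\subset A$, and $M\not\subset\varpi A$ for
every prime element $\varpi$ of $R$.

A left linear map $M\to A$ is the right multiplication by a unique
$b\in A_n(K)$ with $Mb\subset A$. Suppose that $b\notin A$. Then $b=b_0/c$, with
$b_0\in A$ and $c\in R$, and with a prime factor $\varpi$ of $c$ such that
$b_0\notin\varpi A$. For $m\in M\setminus\varpi A$ we get $mb_0\in\varpi A$. This
is absurd, since $A/\varpi A=A_n(R/\varpi)$ is a domain.

Hence the inclusion $M\subset A$ induces an isomorphism of the duals. Both
modules are finitely generated and projective, so $M=A$. Stability under the
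right action gives $\theta(A)\subset A$. Since this action accounts for all the
left linear endomorphisms of $M$, we have $\theta(A)=A$. The last assertion is
the case $\theta=\id$.
\end{proof}

For a field $L$, set $L[a]=L[a_1,\dots,a_{2n}]$. The \emph{universal translation}
$\tau$ is given over $L[a]$ by $x_i\mapsto x_i+a_i$ and $y_i\mapsto y_i+a_{n+i}$.

\begin{lemma}\label{lemma:centralizer}
Let $L$ be a field of characteristic zero, and $M$ an invertible
$A_n(L)$-bimodule whose class commutes with $[\tau]$ in $\Pic(A_n(L[a]))$. Then
the class of $M$ is $[\sigma]$, for a translation $\sigma$ defined over $L$.
\end{lemma}

\begin{proof}
The hypothesis gives an $L[a]$-linear bijection $\Phi_a$ of $M\otimes_LL[a]$
with
$$
\Phi_a(bmb')=\tau(b)\Phi_a(m)\tau(b').
$$
Its specialization $\Phi_0$ is a bimodule automorphism of $M$, hence a scalar,
and we may assume that $\Phi_0=\id$. The map $\Phi_a\Phi_{a'}\Phi_{a+a'}^{-1}$ is
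a bimodule automorphism of $M\otimes_LL[a,a']$, hence a unit of $L[a,a']$, hence
a constant. Setting $a=a'=0$ shows that it is $1$. Thus $\Phi$ makes $M$ a
rational representation of the unipotent group $\mathbb G_a^{2n}$, and there is a
fixed vector $m_0\neq0$.

The derivative of $\tau$ with respect to $a_j$ at $a=0$ is the derivation
$[w_j,\,\cdot\,]$, where $w_i=y_i$ and $w_{n+i}=-x_i$. Let $\nabla_j$ be the
corresponding derivative of $\Phi_a$. Then $m\mapsto\nabla_jm-w_jm+mw_j$ is a
bimodule endomorphism of $M$, that is, a scalar $\lambda_j\in L$. As
$\nabla_jm_0=0$, we obtain
$$
m_0w_j=(w_j+\lambda_j)m_0.
$$
Let $\sigma$ be the translation $w_j\mapsto w_j+\lambda_j$. The map $b\mapsto bm_0$
is a non-zero morphism of bimodules $A_n(L)_\sigma\to M$. Both bimodules are
simple, because $A_n(L)$ is a simple ring, so it is an isomorphism.
\end{proof}

\section{Morita actions}

Let $\Lambda$ be a commutative ring. The next definition retains only a small
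part of what a functorial quantization over $\Lambda$ would provide. It concerns
isomorphism classes of bimodules, with no higher coherence, and it imposes no
condition on supports or on classical limits.

\begin{definition}\label{def:action}
A \emph{Morita action} of $G_n$ over $\Lambda$ is a family of group homomorphisms
$$
\rho_R\colon G_n(R)\to\Pic(A_n(R)),
$$
natural in the commutative $\Lambda$-algebra $R$, such that
$\rho_R(\sigma)=[\sigma]$ for every translation $\sigma$ defined over $R$.
\end{definition}

If $\nu$ is a translation defined over $\Lambda$, then $[\nu]\rho[\nu]^{-1}$ is
again a Morita action. On tame elements in characteristic zero, this is the only
freedom.

\begin{proposition}\label{prop:rigid}
Let $V$ be a discrete valuation ring of characteristic zero in which $2$ is
invertible, $K$ its fraction field, and $\rho$ a Morita action of $G_n$ over $V$.
After conjugating $\rho$ by a translation defined over $V$, one has
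$\rho_K(g)=[g]$ for all $g\in\Sp_{2n}(K)$, and $\rho_K(e_H)=[\hat e_H]$ for all
shears $e_H$ over $K$.
\end{proposition}

\begin{proof}
Let $L$ be a field containing $K$, and $L(a)$ the fraction field of $L[a]$. Let
$g\in G_n(L)$ and $\theta\in\Aut(A_n(L))$. We first observe:
\begin{itemize}
\item[$(*)$] if $\rho_{L(a)}(g\tau g^{-1})=[\theta\tau\theta^{-1}]$, then
$\rho_L(g)=[\theta\sigma]$ for a translation $\sigma$ defined over $L$.
\end{itemize}
Indeed, the hypothesis says that $[\theta]^{-1}\rho_L(g)$ commutes with $[\tau]$
over $L(a)$. By Lemma~\ref{lemma:lattice} it does so over $L[a]$, and
Lemma~\ref{lemma:centralizer} applies.

\smallskip
\emph{Linear maps.} For $g\in\Sp_{2n}(K)$ the map $g\tau g^{-1}$ is a translation.
So $(*)$ gives $\rho_K(g)=[g\sigma_g]$, with $\sigma_g$ a translation. Let $\iota$
be the map $x\mapsto-x$, $y\mapsto-y$. It belongs to $G_n(V)$, so $\sigma_\iota$
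is defined over $V$ by Lemma~\ref{lemma:lattice}. Write $\sigma_\iota=\nu^2$, with
$\nu$ a translation over $V$. Then $\nu\iota\sigma_\iota\nu^{-1}=\iota$. After
conjugating $\rho$ by $\nu$, we may thus assume that $\rho_K(\iota)=[\iota]$.
Every $g\in\Sp_{2n}(K)$ commutes with $\iota$, hence so does $\sigma_g$. This
forces $\sigma_g=\id$.

\smallskip
\emph{Shears.} It remains to prove that $\rho_L(e_F)=[\hat e_F]$ for all fields
$L\supset K$ and all $F\in L[x_1,\dots,x_n]$. We use induction on the degree $d$
of $F$. For $d\leq1$, the map $e_F$ is a translation. For $d\geq2$, we may assume
by additivity that $F$ is homogeneous. One has
$$
e_F\tau e_F^{-1}=e_{F-\tau(F)}\,\tau,\qquad
\hat e_F\tau\hat e_F^{-1}=\hat e_{F-\tau(F)}\,\tau,
$$
and $F-\tau(F)\in L(a)[x_1,\dots,x_n]$ has degree less than $d$. By induction and
$(*)$, we get $\rho_L(e_F)=[\hat e_F\sigma]$ for a translation
$\sigma\colon x\mapsto x+u,\ y\mapsto y+v$.

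Let $\delta$ be the linear map $x\mapsto2x$, $y\mapsto y/2$. Applying $\rho_L$ to
the relation $\delta e_F\delta^{-1}=e_F^{2^d}$, we find
$$
\delta\hat e_F\sigma\delta^{-1}=(\hat e_F\sigma)^{2^d}
\quad\text{in }\Aut(A_n(L)).
$$
Evaluating on $x$ gives $u/2=2^du$, so $u=0$. Then $\sigma$ commutes with
$\hat e_F$, and evaluating on $y$ gives $2v=2^dv$. As $d\geq2$, we conclude that
$\sigma=\id$.
\end{proof}

Together with Lemma~\ref{lemma:lattice}, this yields

\begin{corollary}\label{cor:rigid}
Let $\rho$ be normalized as in Proposition~\ref{prop:rigid}. Suppose that a
product $\varphi=e_{H_1}\cdots e_{H_k}$ of shears over $K$ belongs to $G_n(V)$.
Then $\hat\varphi=\hat e_{H_1}\cdots\hat e_{H_k}$ restricts to an automorphism of
$A_n(V)$, and $\rho_V(\varphi)=[\hat\varphi]$.
\end{corollary}

\section{Denominators of lifts}

The $p$-th power map is additive on $P_1(\F_p)$, whereas by \eqref{eq:jacobson}
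it is not additive on $A_1(\F_p)$. Here we use a second pair of variables to turn
this difference into a denominator.

\medskip

Let $p$ be any prime and set $q=p^2$. Take $n=2$ and write
$(x,y,z,\zeta)=(x_1,y_1,x_2,y_2)$. Let $\alpha,\beta,\gamma$ be the shears over
$\Q$ associated with
$$
x^p/p,\qquad zy^q/p,\qquad zx^{q(p-1)}/p.
$$
Omitting the generators which are fixed, they are given by
\begin{align*}
\alpha&\colon\ y\mapsto y+x^{p-1},\\
\beta&\colon\ x\mapsto x-pzy^{q-1},&\zeta&\mapsto\zeta+y^q/p,\\
\gamma&\colon\ y\mapsto y+p(p-1)zx^{q(p-1)-1},&\zeta&\mapsto\zeta+x^{q(p-1)}/p.
\end{align*}
The same formulas define $\hat\alpha,\hat\beta,\hat\gamma$. Set
$$
\varphi=\alpha\beta\alpha^{-1}\beta^{-1}\gamma^{-1},\qquad
\hat\varphi=\hat\alpha\hat\beta\hat\alpha^{-1}\hat\beta^{-1}\hat\gamma^{-1}.
$$
By Lemma~\ref{lemma:lift}, $\hat\varphi$ is the unique lift of $\varphi$.

\begin{theorem}\label{th:denominator}
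The symplectomorphism $\varphi$ belongs to $G_2(\Z)$, while its lift satisfies
$$
\hat\varphi(\zeta)\in-\frac1p+A_2(\Z).
$$
\end{theorem}

\begin{proof}
We treat the two algebras together, and drop the hats for the moment. Let $B$ be
the subring of $P_2(\Z)$, or of $A_2(\Z)$, generated by $x,y,z$. Let $\Gamma$ be
the group of those automorphisms $g$ over $\Q$ which map $B$ onto itself, induce
the identity on $B/pB$, and satisfy
$$
g(\zeta)=\zeta+b_g/p\quad\text{with }b_g\in B.
$$
Since $b_{gh}=b_g+g(b_h)$, the class of $b_g$ defines a homomorphism
$\chi\colon\Gamma\to B/pB$. An element of its kernel is defined over $\Z$, and so
is its inverse.

The maps $\beta$ and $\gamma$ lie in $\Gamma$. As $\alpha$ maps $B$ onto itself and
fixes $\zeta$, the conjugate $\psi=\alpha\beta\alpha^{-1}$ also lies in $\Gamma$,
and $b_\psi=\alpha(y^q)$. Therefore
\begin{equation}\label{eq:chi}
\chi(\psi\beta^{-1}\gamma^{-1})=(y+x^{p-1})^q-y^q-x^{q(p-1)}\quad\text{in }B/pB.
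\end{equation}

In the Poisson algebra the right-hand side vanishes, so $\varphi$ is an
automorphism of $P_2(\Z)$. In the Weyl algebra, \eqref{eq:jacobson} and Wilson's
theorem give
$$
(y+x^{p-1})^p\equiv y^p+x^{p(p-1)}-1\pmod p.
$$
The three terms on the right are central modulo $p$. Raising to the $p$-th power
once more, we see that \eqref{eq:chi} equals $-1$. This is the assertion about
$\hat\varphi(\zeta)$.

It remains to show that $\varphi$ is exact over $\Z$. Now $B=\Z[x,y,z]$, and
$\Gamma$ acts trivially on $p^{-1}B/B$. By \eqref{eq:action}, we may take
$$
S_\alpha=x^p/p,\qquad S_\beta=(1-q)zy^q/p,\qquad S_\gamma=zx^{q(p-1)}/p.
$$
All of these lie in $p^{-1}B$. With the constants fixed by \eqref{eq:cocycle}, we
have modulo $B$
$$
S_\psi=\alpha(S_\beta)+S_\alpha-\psi(S_\alpha)\equiv z(y+x^{p-1})^q/p,
$$
and then
$$
S_\varphi\equiv S_\psi-S_\beta-S_\gamma
\equiv\frac zp\Bigl((y+x^{p-1})^q-y^q-x^{q(p-1)}\Bigr)\equiv0.
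$$
Hence $S_\varphi\in B$, and $\varphi\in G_2(\Z)$.
\end{proof}

\begin{corollary}
Let $p$ be a prime, and $m,k$ positive integers. There is a tame $g\in G_2(\Z)$,
congruent to the identity modulo $m$, whose lift has a coefficient of $p$-adic
valuation less than $-k$.
\end{corollary}

\begin{proof}
Let $j$ be a multiple of $p$ with $j>k+v_p(m)$, and set $H=m\zeta^{j+1}$. The
shear $e_H$ lies in $G_2(\Z)$ by \eqref{eq:action}, and is the identity modulo
$m$. The same is true of $g=\varphi e_H\varphi^{-1}$. Since $\hat\varphi$ fixes $z$,
$$
\hat g(z)=z-m(j+1)\hat\varphi(\zeta)^j.
$$
As $p\hat\varphi(\zeta)\equiv-1$ modulo $pA_2(\Z)$, the constant coefficient of
$\hat g(z)$ has valuation $v_p(m)-j$.
\end{proof}

\begin{remark}
Integrality fails in the opposite direction too. Let $\sigma$ be the translation
$\zeta\mapsto\zeta+1/p$, for which $\chi(\sigma)=1$. Then $\hat\varphi\sigma$ is an
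automorphism of $A_2(\Z)$, and it is the lift of $\varphi\sigma$, which is not
defined over $\Z$.
\end{remark}

\section{Non-existence of Morita actions}

For $n\geq2$, it is enough to compare the results of the last two sections. For
$n=1$ there is no second pair of variables, and we use instead the naturality of
the action under reduction modulo $p^2$.

\begin{theorem}\label{th:main}
Let $\Lambda$ be a noetherian domain of characteristic zero in which some odd
prime $p$ is not invertible. Then there is no Morita action of $G_n$ over
$\Lambda$, for any $n\geq1$.
\end{theorem}

\begin{proof}
Adjoin to $\Lambda$ the $(2p+1)$-th roots of unity, in an algebraic closure of its
fraction field. The resulting noetherian domain is finite over $\Lambda$, so $p$
lies in one of its maximal ideals. Let $V$ be a discrete valuation ring which
dominates the corresponding local ring. Then $p$ is a non-zero non-unit of $V$,
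and the integers prime to $p$ are units.

A Morita action over $\Lambda$ restricts to a Morita action $\rho$ over $V$. We
normalize it as in Proposition~\ref{prop:rigid}.

Let $n\geq2$. The element $\varphi$ of Theorem~\ref{th:denominator}, extended by
the identity, is a product of shears and lies in $G_n(V)$. By
Corollary~\ref{cor:rigid}, $\hat\varphi(\zeta)\in A_n(V)$. Hence $1/p\in V$, a
contradiction.

Let $n=1$. Take $\varphi$ and $\hat\varphi$ as in Lemma~\ref{lemma:rankone} below,
and set $R=V/p^2V$. By Corollary~\ref{cor:rigid},
$\rho_V(\varphi)=[\hat\varphi]$. The image of $\varphi$ in $G_1(R)$ is the
identity, so by naturality the image of $[\hat\varphi]$ in $\Pic(A_1(R))$ is
trivial. Thus $\hat\varphi$ is inner modulo $p^2$, contrary to the lemma.
\end{proof}

The missing lemma is an arithmetic version of Groenewold's observation
\cite{Groenewold} that two expressions for one classical Hamiltonian may have
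different quantizations.

\begin{lemma}\label{lemma:rankone}
Let $V$ be a discrete valuation ring of characteristic zero and odd residue
characteristic $p$, which contains the $(2p+1)$-th roots of unity. There is a
product of shears $\varphi\in G_1(V)$ such that
\begin{itemize}
\item[(i)] $\varphi$ is the identity modulo $p^2$;
\item[(ii)] the corresponding product $\hat\varphi$ is an automorphism of $A_1(V)$
whose reduction modulo $p^2$ is not inner.
\end{itemize}
\end{lemma}

\begin{proof}
Set $r=2p+1$, and let $\mu\subset V$ be the group of $r$-th roots of unity. If
$Q(s,t)$ is a polynomial of degree at most $2p$ with coefficients in a $V$-module,
then
\begin{equation}\label{eq:average}
\sum_{s,t\in\mu}\frac{Q(s,t)}{r^2st}=\text{the coefficient of $st$ in $Q$}.
\end{equation}
For $i\in\mu\times\mu\times\{+,-\}$, define $f_i\in V[x]$ and $c_i\in V$ by
\begin{align*}
f_i&=sx^{p-1}+tx^{2p-1},&c_i&=1/(r^2st)&&\text{if }i=(s,t,+),\\
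f_i&=s+tx^{3p-2},&c_i&=-1/(r^2st)&&\text{if }i=(s,t,-).
\end{align*}
Let $W\in P_1(V)$ and $\hat W\in A_1(V)$ be the values of the expression
$\sum_ic_i(y+f_i)^{2p}$ in the two algebras.

For $g,h\in V[x]$, the coefficient of $st$ in $(y+sg+th)^{2p}$ is
$2p(2p-1)ghy^{2p-2}$ in $P_1(V)$. Since $x^{p-1}\cdot x^{2p-1}=1\cdot x^{3p-2}$,
formula \eqref{eq:average} gives $W=0$. In the Weyl algebra, with $s$ and $t$
central indeterminates, \eqref{eq:jacobson} gives
$$
(y+sg+th)^{2p}\equiv
\bigl(y^p+s^pg^p+t^ph^p+sg^{(p-1)}+th^{(p-1)}\bigr)^2\pmod p.
$$
Here the coefficient of $st$ is $2g^{(p-1)}h^{(p-1)}$. Modulo $p$, the $(p-1)$-th
derivatives of $x^{p-1}$, $x^{2p-1}$ and $1$ are $-1$, $-x^p$ and $0$. Hence
\begin{equation}\label{eq:W}
W=0,\qquad \hat W=2x^p+2pb\quad\text{for some }b\in A_1(V).
\end{equation}

Let $F_i$ be the primitive of $f_i$ without constant term, so that
$pF_i\in V[x]$. Let $\alpha_i$ and $\beta_i$ be the shears associated with $F_i$
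and $c_iy^{2p}/2$:
$$
\alpha_i\colon y\mapsto y+f_i,\qquad \beta_i\colon x\mapsto x-pc_iy^{2p-1}.
$$
They are automorphisms over $V$, as are $\hat\alpha_i$ and $\hat\beta_i$. Fix an
order on the indices and set
$$
\psi_i=\alpha_i\beta_i\alpha_i^{-1},\qquad\varphi=\prod_i\psi_i,\qquad
\hat\varphi=\prod_i\hat\alpha_i\hat\beta_i\hat\alpha_i^{-1}.
$$
By \eqref{eq:cocycle} and \eqref{eq:action},
$$
S_{\psi_i}=(1-2p)c_i(y+f_i)^{2p}/2+F_i-\psi_i(F_i).
$$
This lies in $P_1(V)$, because $pF_i\in V[x]$ and $\psi_i$ is the identity modulo
$p$. Thus $\varphi\in G_1(V)$.

The derivation $\frac{c_i}2[\,\cdot\,,y^{2p}]$ of $A_1(V)$ is divisible by $p$.
Adding the identity to it therefore gives an automorphism modulo $p^2$, which
agrees with $\hat\beta_i$ on the generators. Conjugating by $\hat\alpha_i$ replaces
$y$ by $y+f_i$ in this derivation, and a composite of two such derivations
vanishes modulo $p^2$. The same holds in $P_1(V)$. By \eqref{eq:W}, we obtain
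modulo $p^2$
$$
\varphi\equiv\id+\tfrac12\{\,\cdot\,,W\}=\id,\qquad
\hat\varphi\equiv\id+[\,\cdot\,,x^p]+p[\,\cdot\,,b].
$$
This proves (i).

Set $R=V/p^2V$. On $A_1(R)$, the map $\id+p[\,\cdot\,,b]$ is the inner automorphism
$w\mapsto(1-pb)w(1+pb)$. So $\hat\varphi$ differs by an inner automorphism from
$$
\theta\colon\ x\mapsto x,\quad y\mapsto y+px^{p-1}.
$$
Suppose that $\theta(w)=u^{-1}wu$ for a unit $u=\sum u_{jk}x^jy^k$ of $A_1(R)$.
Then $u$ commutes with $x$, and $[y,u]=px^{p-1}u$. Comparing the coefficients of
the monomial $x^{p-1}$ gives $pu_{p0}=pu_{00}$. Over the residue field of $R$, the
unit $u$ becomes a non-zero scalar, so $u_{00}-u_{p0}$ is invertible in $R$. It
follows that $p=0$ in $V/p^2V$, which is false. This proves (ii).
\end{proof}

\begin{corollary}
Let $n\geq1$. There is no Morita action of $G_n$ over $\Z[1/N]$ for any $N\geq1$,
nor over $\Z_p$ for any odd prime $p$.
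\end{corollary}

The same conclusion holds for the Weyl algebra over $R[\hbar]$ with relations
$[y_i,x_j]=\hbar\delta_{ij}$, since an action on its modules could be specialized
at $\hbar=1$. Moreover, for $n\geq2$ the proof evaluates $\rho$ only on a discrete
valuation ring and on fields. So one cannot escape the obstruction by allowing
only regular domains of characteristic zero in Definition~\ref{def:action}.

\begin{remark}
Our argument compares a ring with its generic fibre at $\hbar=1$. It says nothing
about formal power series in $\hbar$, or about bases in which $p$ is nilpotent.
For $n=1$ we also leave open whether the lift of an element of $G_1(\Z)$ can have
denominators: in Lemma~\ref{lemma:rankone} the automorphism $\hat\varphi$ is
integral, and what fails is its compatibility with congruences.
\end{remark}

\end{document}
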